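\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Lemma}[Th]{Lemma}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Remark}[Th]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\eps}{\varepsilon}
\newcommand{\w}{\widetilde}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\td}{trdeg}

\begin{document}

\title[Growth of isolated zeros]{The exact order of growth of the isolated zeros of exponential sums and trigonometric polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

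\begin{abstract}
Soprunova proved that the sum of a bounded weight over the isolated points of a quasiperiodic set, in a window of size $\lambda$ in $\R^n$, is $c\lambda^n+o(\lambda^n)$, where $c$ is an explicit integral. If the points have density zero, this does not give the size of the sum. For sets described by trigonometric polynomials or exponential sums with arbitrary real frequencies, we prove that the number of points is $\lambda^k$ up to a power of $\log\lambda$, where $k$ is an integer. We also give an integral formula for the limit of the sum divided by $\lambda^k$. It holds for almost all frequencies, and it follows for all frequencies from Schanuel's conjecture, whose proof has just been announced. For subanalytic sets of density zero we show that $o(\lambda^n)$ is best possible, and that for almost every orbit in $\T^N$ the sharp exponent is $\max\{0,n(N-n-2)/N\}$.
\end{abstract}
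\maketitle

\section{Motivation and Summary}

A system of trigonometric equations and inequalities in $\R^n$ with real frequencies describes the intersection of a subset $\w V$ of a torus $\T^N$ with an orbit of a linear action of $\R^n$. Soprunova \cite[Theorem 3.4]{So} proved that if $\w V$ is subanalytic and the orbit is dense, then a bounded subanalytic weight has a mean value, per unit volume, over the isolated intersection points. The mean value is an integral over the $(N-n)$-dimensional part of $\w V$ transversal to the orbit. She applied this to trigonometric polynomials and to developed systems of exponential sums \cite[Theorems 4.3 and 5.2]{So}.

The transversal part is often empty. This is the usual situation for overdetermined systems and for multiple zeros. The theorem then says only that a window of size $\lambda$ contains $o(\lambda^n)$ points. We determine the true order of growth, and we extend the mean value theorem to that order.

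For trigonometric polynomials and exponential sums, with any real frequencies, any Newton polyhedra and any number of conditions, there is an integer $k$ such that the number of isolated points, if nonzero, lies between $c\lambda^k$ and $C\lambda^k(\log\lambda)^\kappa$ (Theorem~\ref{T:log}). In the case of density zero this replaces $o(\lambda^n)$ by $O(\lambda^{n-1}(\log\lambda)^\kappa)$.

Our main result, Theorem~\ref{T:main}, removes the logarithm. The isolated points lie over finitely many affine subspaces and have positive density along each of them. The sum of a weight, divided by $\lambda^k$, tends to a finite combination of integrals of Soprunova's type, taken in cosets of subtori. In particular, the average value of the weight \emph{per point} exists.

Theorem~\ref{T:main} requires a transcendence property of the frequencies. This property holds for almost all frequencies, and Schanuel's conjecture implies it for all of them. A proof of that conjecture was announced this month \cite{OA}; according to \cite[Remark 1]{Law} it comes with a formal verification. With it, Theorem~\ref{T:main} holds for all real frequencies. We have not checked that proof, so we keep the dependence explicit: the conjecture enters only through Lemma~\ref{L:Sch}(i). Some such input is to be expected, since the theorem for all frequencies contains the real-frequency case of Shapiro's conjecture on common zeros of exponential sums.

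For general subanalytic sets the answer is different (Theorem~\ref{T:sub}). The bound $o(\lambda^n)$ cannot be improved for arbitrary dense orbits, and for almost every orbit we find the best exponent.

{\it Remarks.}
For developed systems, Lawton and Tsikh \cite{LT} derived a Poisson summation formula from the Gelfond--Khovanskii formula; this concerns zeros of positive density. Intersections of density zero occur in the spectral theory of metric graphs \cite{Al}. In one variable, Schanuel's conjecture is known to imply Shapiro's \cite{DMT}. A polylogarithmic bound for the common zeros of two coprime exponential sums in one variable is proved in \cite{CZ}, where it is also credited to a lecture of Binyamini.

The work closest to Theorem~\ref{T:main} is Zilber's \cite{Zi}. Under essentially the same transcendence property, he places the solutions of an overdetermined complex system in finitely many cosets of rational subspaces. We borrow his idea of minimizing a predimension and then applying Laurent's theorem. What we add is the treatment of real equations and inequalities, the positive density on each subspace, and the asymptotic formula. Lemma~\ref{L:Sch}(ii) is a variant of a theorem of Bays, Kirby and Wilkie \cite{BKW}. Lemma~\ref{L:elem} uses a method of Gabrielov \cite{Ga}. The combination of point counting with functional transcendence goes back to Pila and Zannier \cite{PZ}, and the interpolation in Section~6 is in the spirit of the examples in \cite{P1}.

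\section{Averaging over the isolated points of a semiexponential set}

\subsection{Definitions}
Let $x\in\R^m$ and $y\in\R^n$, where $m\ge0$. Fix frequencies $\beta_1,\dots,\beta_l\in\R^m$ and $\alpha_1,\dots,\alpha_N\in\R^n$. A set $V\subset\R^m\times\R^n$ is \emph{semiexponential} if it is a finite union of finite intersections of sets $\{f=0\}$ and $\{f>0\}$, where each $f$ is a real polynomial in
$$e^{2\pi\beta_jx},\qquad \cos2\pi\alpha_jy,\qquad \sin2\pi\alpha_jy.$$
For $m=l=0$ these are the quasiperiodic semitrigonometric sets of \cite{So}. For $m=n$ and $z=x+iy$ they include the zero sets of all systems of exponential sums with real frequencies.

Let $Z$ be the set of isolated points of $V$. We assume that $Z\ne\emptyset$. The linear maps $\Psi(x)=(\beta_jx)_j$ and $\Phi(y)=(\alpha_jy)_j$ are then injective. Replacing $\alpha_jy$ by $\varphi_j$ in the description of $V$ gives a set $\w V\subset\R^m\times\T^N$, where $\T^N=\R^N/\Z^N$. Let $\w V_0$ consist of the points $(x,\varphi)$ for which the origin is an isolated point of
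$$\{(u,v):(x+u,\varphi+\Phi(v))\in\w V\}.$$

``Definable'' will mean definable in $\R_{\rm an,exp}$ (Appendix B), with $\T^N$ identified with $[0,1)^N$. A \emph{weight} is a function $T(x,y)=\w T(x,\Phi(y))$, where $\w T:\R^m\times\T^N\to\C$ is bounded and definable. For bounded $B\subset\R^n$ put
$$S_T(B)=\sum_{(x,y)\in Z,\ y\in B}T(x,y).$$
The sum is finite by Lemma~\ref{L:flat}. Throughout, $\Omega$ is a bounded convex neighborhood of the origin in $\R^n$.

A \emph{flat} is an affine subspace $A\subset\R^n$. Let $D(A)$ be its direction. The closure $\T_A$ of $\Phi(A)$ in $\T^N$ is a coset of a subtorus. Locally it is the product of a piece of $D(A)$ and a transversal. Its Haar probability measure is the product of Euclidean volume on $D(A)$ and a measure $\omega_A$ on the transversal. The local projection $p_A$ from $\w V_0\cap(\R^m\times\T_A)$ to the transversal has finite fibers. Counting the points in each fiber and integrating against $\omega_A$ defines a measure $p_A^*\omega_A$.

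\begin{Def}
The \emph{transversal weighted volume along} $A$ is
$$M_A(T)=\int_{\w V_0\cap(\R^m\times\T_A)}\w T\,p_A^*\omega_A .$$
The flat $A$ is \emph{essential} if $M_A(1)>0$. The \emph{order} $k$ of $Z$ is the largest dimension of an essential flat.
\end{Def}

If $A$ is a point, then $M_A(T)=S_T(A)$, so $k$ is well defined. If $m=0$, $A=\R^n$ and $\T_A=\T^N$, then $M_A(T)$ is the integral in \cite{So}.

\subsection{The asymptotic formula}
Let $K\subset\R$ be the field generated by the coordinates of the frequencies. For a finite-dimensional $\Q$-subspace $U\subset\C$, write $e^U=\{e^u:u\in U\}$ and
$$\delta(U)=\dim_K KU+\td_\Q\Q(e^U)-\dim_\Q U .$$
We say that the frequencies have the \emph{Schanuel property} if $\delta$ is bounded below. Let $C_0$ be the countable field of Theorem~\ref{T:Kirby}.

\begin{Lemma}\label{L:Sch}
{\rm(i)} Schanuel's conjecture implies the Schanuel property for all frequencies.

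{\rm(ii)} The property holds unconditionally if $K\subset\Q(\tau_1,\dots,\tau_t)$, where the $\tau_i$ are algebraically independent over $C_0$. In particular, it holds for almost all frequencies.
\end{Lemma}

\begin{proof}
In both cases we show that $\delta(U)\ge-\td_\Q K$. For (i), subtract $\td_\Q\Q(U)\le\td_\Q K+\dim_KKU$ from $\td_\Q\Q(U,e^U)\ge\dim_\Q U$.

For (ii), put $U_0=U\cap C_0$. The fields $K$ and $C_0$ are linearly disjoint over $\Q$, so $\dim_KKU_0=\dim_\Q U_0$. Hence
$$\td_{C_0}C_0(U)\le\td_\Q K+\dim_KKU-\dim_\Q U_0 .$$
Subtract this from $\td_{C_0}C_0(U,e^U)\ge\dim_\Q U-\dim_\Q U_0$.
\end{proof}

\begin{Th}\label{T:main}
Let $V$ be a semiexponential set whose frequencies have the Schanuel property. Then the projection of $Z$ to $\R^n$ is covered by finitely many essential flats. There are only finitely many essential flats $A_1,\dots,A_s$ of dimension $k$, and for every weight $T$
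\begin{equation}\label{e:main}
\lim_{\lambda\to\infty}\frac{S_T(\lambda\Omega)}{\lambda^k}
=\sum_{i=1}^sM_{A_i}(T)\Vol_k\bigl(\Omega\cap D(A_i)\bigr).
\end{equation}
For $T=1$ the limit is positive. Therefore $S_T(\lambda\Omega)/S_1(\lambda\Omega)$ converges.
\end{Th}

The next theorem makes no assumption on the frequencies.

\begin{Th}\label{T:log}
For every semiexponential set $V$ with $Z\neq\emptyset$ there are $c,C,\kappa>0$ such that, for large $\lambda$, the points of the projection of $Z$ that lie in $\lambda\Omega$ are covered by at most $C(\log\lambda)^\kappa$ essential flats, and
$$c\lambda^k\le S_1(\lambda\Omega)\le C\lambda^k(\log\lambda)^\kappa .$$
\end{Th}

Both theorems are proved in Section~5.

\begin{Remark}
Every order $0\le k\le n$ occurs. Indeed, the equations $\sin\pi y_j=0$ for all $j$ and $\sin\pi\sqrt2y_j=0$ for $j>k$ define $\Z^k\times\{0\}$. For $k=n$, formula \eqref{e:main} is Soprunova's formula, and it does not need the Schanuel property (Lemma~\ref{L:flat}).
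\end{Remark}

\section{Sparse intersections of a subanalytic set with a dense orbit}

We now take the full generality of \cite[Theorem 3.4]{So}. Let $\Phi:\R^n\to\R^N$ be linear and injective with dense image in $\T^N$, where $n<N$. Let $\w V\subset\T^N$ be subanalytic. Since $\w V$ may be translated, it is enough to consider the orbit through the origin. Let $\cN(\lambda)$ be the number of isolated points of $\{y:\Phi(y)\in\w V\}$ in $[-\lambda,\lambda]^n$. Call $\w V$ \emph{sparse} if its transversal volume $M_{\R^n}(1)$ is zero. By Soprunova's theorem this is equivalent to $\cN(\lambda)=o(\lambda^n)$.

\begin{Th}\label{T:sub}
{\rm(a)} Put
$$\theta=\max\Bigl\{0,\frac{n(N-n-2)}{N}\Bigr\}.$$
For almost every $\Phi$, every sparse subanalytic set satisfies $\cN(\lambda)=O(\lambda^{\theta+\eps})$ for all $\eps>0$, and some sparse subanalytic set satisfies
$$\limsup_{\lambda\to\infty}\frac{\log\cN(\lambda)}{\log\lambda}=\theta .$$

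{\rm(b)} Let $N=n+3$, and let $\rho(\lambda)$ be a positive function tending to zero. There are a dense orbit and a sparse subanalytic set such that $\cN(\lambda)\ge\rho(\lambda)\lambda^n$ for arbitrarily large $\lambda$.
\end{Th}

This theorem is unconditional. It is proved in Section~6.

\section{Zeros of exponential sums and trigonometric polynomials}

\begin{Cor}
Consider any finite system of exponential sums in $\C^n$ with real frequencies that has an isolated zero. Let $\nu(\lambda)$ be the number of its isolated zeros with $\operatorname{Im}z\in\lambda\Omega$. There is an integer $k$ such that $c\lambda^k\le\nu(\lambda)\le C\lambda^k(\log\lambda)^\kappa$ for large $\lambda$.

If the frequencies of the system have the Schanuel property, then $\nu(\lambda)/\lambda^k$ has a finite positive limit. In that case, let $G$ be an exponential sum with real frequencies that is bounded on the isolated zeros. Then the arithmetic mean of $G$ over these $\nu(\lambda)$ zeros converges.
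\end{Cor}

\begin{proof}
Separate real and imaginary parts and apply Theorems~\ref{T:log} and~\ref{T:main}. For the last claim, add the frequencies of $G$ to the list. A truncation of $G$ is then a weight that agrees with $G$ on $Z$. By Lemma~\ref{L:flat}, enlarging the list does not change the essential flats. Formula \eqref{e:main} is deduced below from the finite cover alone, so it still holds.
\end{proof}

For a developed system, the zeros of multiplicity at least $j$ are the zeros of a larger system with frequencies in the same group, and their real parts are bounded \cite[Section 5]{So}. The corollary therefore applies to them with any $G$, even if they have density zero.

\begin{Cor}
Almost every tuple $\alpha_1,\dots,\alpha_N\in\R^n$ has the following property. For every semitrigonometric set with frequencies in $\Z\alpha_1+\dots+\Z\alpha_N$, the set of isolated points is finite or has positive density.
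\end{Cor}

\begin{proof}
Let the coordinates of the $\alpha_j$ be algebraically independent over $C_0$. The direction of each flat of the cover in Theorem~\ref{T:main} is the span of a group
$$\Gamma=\{u:J\Phi(u)\in J\Z^N\},$$
where $J$ is an integer $r\times N$ matrix of rank $r$ (see Lemma~\ref{L:rec}). The entries of $J\Phi$ are algebraically independent. If $r\le n$, then $J\Phi$ is onto and $\Gamma$ spans $\R^n$. If $r>n$, then $J\Phi$ is injective. A nonzero integer vector in its image would give a nontrivial vanishing minor of size $n+1$, so $\Gamma=0$. Thus each flat of the cover is a point or $\R^n$.
\end{proof}

\section{Proof of Theorems \ref{T:main} and \ref{T:log}}

\subsection{The mean value along a flat}
The first lemma is Soprunova's argument, carried out in $\T_A$.

\begin{Lemma}\label{L:flat}
The numbers $S_1(B)$ are uniformly bounded over all unit balls $B\subset\R^n$. For every flat $A$ of dimension $j$ and every weight $T$,
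$$\lim_{\lambda\to\infty}\lambda^{-j}S_T(A\cap\lambda\Omega)=M_A(T)\Vol_j(\Omega\cap D(A)).$$
\end{Lemma}

\begin{proof}
The sets $\{(x,u):|u|\le1,\ (x,\varphi+\Phi(u))\in\w V_0\}$, for $\varphi\in\T^N$, are discrete and form a definable family. Their cardinalities are therefore bounded. This is the first claim.

The second claim is trivial for $j=0$. Let $j\geq1$, let $Q$ be a unit cube in $D=D(A)$, and put
$$g(\varphi)=\sum\w T(x,\varphi+\Phi(u)),$$
the sum being over the $(x,u)\in\R^m\times Q$ with $(x,\varphi+\Phi(u))\in\w V_0$. The function $g$ is bounded and definable, hence Riemann integrable on $\T_A$. By Fubini's theorem its integral over $\T_A$ is $M_A(T)$. Moreover,
\begin{align*}
\int_{A\cap\lambda\Omega}g(\Phi(y))\,dy
&=\sum_{(x,y)\in Z,\ y\in A}T(x,y)\Vol_j\bigl((y-Q)\cap\lambda\Omega\bigr)\\
&=S_T(A\cap\lambda\Omega)+O(\lambda^{j-1}),
\end{align*}
because only points within a bounded distance of the relative boundary of $A\cap\lambda\Omega$ contribute to the error.

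Write $A=y_0+D$ and choose $c$ with $\pm y_0\in c\Omega$. By convexity, $(A\cap\lambda\Omega)-y_0$ lies between $(\lambda-c)(\Omega\cap D)$ and $(\lambda+c)(\Omega\cap D)$. Weyl's equidistribution law in $\T_A$ \cite[Appendix A]{So} now gives the limit.
\end{proof}

\subsection{An algebraic description of the isolated points}
Put $d=l+N$, $\g=\R^l\times\R^N$ and $L=\Psi(\R^m)\times\Phi(\R^n)$. Let $p:\g\to\g/L$ be the projection; we use the same letter for its complexification. Define
$$\Exp:\g_\C\to(\C^\times)^d,\qquad \Exp(s,\varphi)=(e^{2\pi s},e^{2\pi i\varphi}),$$
coordinatewise, and let $G=\Exp(\g)$. Call a subset of $\g$ \emph{elementary} if it is the preimage of a semialgebraic subset of $G$. Such sets are described by functions from the algebra $\mathcal R$ generated by $e^{2\pi s_j}$, $\cos2\pi\varphi_j$ and $\sin2\pi\varphi_j$. They are invariant under $\{0\}\times\Z^N$, which has fundamental domain $F=\R^l\times[0,1)^N$.

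The description of $V$ defines an elementary set $W$. Let $W_0$ be the set of $w\in W$ that are isolated in $W\cap(w+L)$. The map $(\Psi,\Phi)$ identifies $Z$ with $W_0\cap L$.

\begin{Lemma}\label{L:elem}
The set $W_0$ is elementary.
\end{Lemma}

\begin{proof}
The set $W$ is a finite union of sets $P=\{f=0,\ g_1>0,\dots,g_t>0\}$ with $f,g_i\in\mathcal R$ and $t\ge1$. It suffices to show that the set $P'$ of all $w\in\g$ that are limit points of $P\cap(w+L)$ is elementary.

For $u\in L$ write $f(u)$ and $g_i(u)$ for $f(w+u)$ and $g_i(w+u)$, and put $g=\min_i g_i$. As $w$ varies, $f$ and the $g_i$ stay in a finite-dimensional space of analytic functions on $L$. On the unit ball, the elements of this space form a family definable in $\R_{\rm an}$. Apply Theorem~\ref{T:Loj} to
$$r\mapsto\max\bigl(\{g(u):|u|=r,\ f(u)=0\}\cup\{0\}\bigr).$$
We obtain an integer $a$, independent of $w$, such that for $w\in P'$ there are arbitrarily small $u\ne0$ with $f(u)=0$ and $g(u)\ge3|u|^a$.

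If $w\notin P'$, then by compactness the function
$$r\mapsto\min\bigl(\{|f(u)|:|u|=r,\ g(u)\ge r^a\}\cup\{1\}\bigr)$$
is positive for small $r$. By Theorem~\ref{T:Loj} it is at least $3r^b$ for small $r$, where the integer $b\ge a$ is independent of $w$.

Let $\hat f$ and $\hat g_i$ be the Taylor polynomials of degree $b$ at $u=0$. The remainders are $O(|u|^{b+1})$. Hence $w\in P'$ if and only if there are arbitrarily small $u\ne0$ with
$$|\hat f(u)|\le|u|^b,\qquad \hat g_i(u)\ge2|u|^a\quad(1\le i\le t).$$
The Taylor coefficients, as functions of $w$, belong to $\mathcal R$. By the Tarski--Seidenberg theorem, $P'$ is elementary.
\end{proof}

\begin{Lemma}\label{L:strata}
The set $W_0$ is a finite union of elementary sets $\Sigma$ with the following properties. There is an irreducible variety $X\subset(\C^\times)^d$ such that $\Exp(\Sigma)$ is open in $X_{\rm reg}\cap G$. The set $\Sigma$ is a real analytic manifold of dimension $\dim_\C X$, and $p|_\Sigma$ is an immersion.
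\end{Lemma}

\begin{proof}
The group $G$ is a component of the set of real points of $(\C^\times)^d$ for the real structure $(u,v)\mapsto(\bar u,1/\bar v)$. So the dimension of a semialgebraic subset of $G$ equals the complex dimension of its Zariski closure.

Let $X$ be an irreducible component of the Zariski closure of $\Exp(W_0)$. It is invariant under the real structure. Identify its tangent spaces with subspaces of $\g_\C$ by means of $\Exp$. From $\Exp(W_0)\cap X$ remove its boundary in $X\cap G$, the singular points of $X$, and the points where the rank of $p$ on the tangent space is not maximal. The removed set is semialgebraic of smaller dimension, and we treat it in the same way by induction.

The preimage $\Sigma$ of the remaining set is a manifold of dimension $\dim X$ on which $p$ has constant rank. The fibers of $p|_\Sigma$ are discrete because $\Sigma\subset W_0$. Thus $p|_\Sigma$ is an immersion.
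\end{proof}

We fix one pair $(\Sigma,X)$. Near $w\in\Sigma$, the manifold $\Exp^{-1}(X)$ is the complexification of $\Sigma$. So $p$ embeds the germs of both manifolds at $w$. Let $Y_w\subset\g/L$ be the image of the germ of $\Sigma$.

\subsection{Stable points}
Call a subspace $\h\subset\g$ \emph{rational} if $\h=\h_1\times\h_2$, where $\h_1\subset\R^l$ and $\h_2\subset\R^N$ are defined over $\Q$. Then $H=\Exp(\h_\C)$ is an algebraic subtorus. Since $p$ embeds the germ of $\Exp^{-1}(X)$, every $w\in\Sigma$ satisfies
\begin{equation}\label{e:dim}
\dim_{\Exp w}\bigl(X\cap\Exp(w)H\bigr)\le\dim p(\h).
\end{equation}
We call $w$ \emph{$\h$-stable} if equality holds. The fiber dimension of $X\to(\C^\times)^d/H$ is upper semicontinuous in the Zariski topology. Hence the $\h$-stable points form an elementary set.

\begin{Lemma}\label{L:local}
Let $w$ be $\h$-stable. Near $w$ we have $\Sigma\cap(w+\h+L)=\Sigma\cap(w+\h)$, and $p$ maps this germ homeomorphically onto the germ of $p(w)+p(\h)$.
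\end{Lemma}

\begin{proof}
The map $p$ embeds the germ of $\Exp^{-1}(X)\cap(w+\h_\C)$ into $p(w)+p(\h_\C)$. The dimensions agree, so the embedding is onto. By injectivity and conjugation symmetry, the preimage of a real point is real. Injectivity on the germ of $\Sigma$ then gives the equality of the two sets.
\end{proof}

\begin{Lemma}\label{L:rec}
Let $w=(\Psi(x),\Phi(y))\in\Sigma\cap L$ be $\h$-stable. Let $D_\h$ be the span of the group $\Gamma=\Phi^{-1}(\h_2+\Z^N)$. Then the flat $y+D_\h$ is essential.
\end{Lemma}

\begin{proof}
Let $\Gamma_\eps$ be the set of $u$ with $\Phi(u)=\eta+\nu$, where $\eta\in\h_2$, $|\eta|<\eps$ and $\nu\in\Z^N$. The torus $(\h_2+\Z^N)/\Z^N$ is compact, so finitely many translates of $\Gamma_\eps$ cover $\Gamma$. Also $\Gamma$ contains a lattice in $D_\h$. Hence $\Gamma_\eps$ meets every ball of some fixed radius in $D_\h$.

Fix a small $\eps$ and let $u\in\Gamma_\eps$. Lemma~\ref{L:local} gives $w'\in\Sigma\cap(w+\h)$ near $w$ with $p(w')=p(w+(0,\eta))$. Thus
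$$w'-w-(0,\eta)=(\Psi(x'),\Phi(y'))\in L\cap\h,$$
where $y'\in\Gamma$ and $|y'|\le1$. The point $(x+x',y+u+y')$ is mapped to $w'+(0,\nu)\in\Sigma$, so it belongs to $Z$. Therefore the projection of $Z$ meets every ball of some fixed radius in $y+D_\h$. By Lemma~\ref{L:flat} this flat is essential.
\end{proof}

\begin{Lemma}\label{L:Ax}
Let $B\subset\Sigma$ be the image of an open ball in $\R^b$ under an analytic immersion. Suppose that $p(B)$ lies in an algebraic set of dimension $b$. Let $\h$ be the smallest rational subspace a translate of which contains $B$. Then every point of $B$ is $\h$-stable.
\end{Lemma}

\begin{proof}
Regard $z=(2\pi s,2\pi i\varphi)$ as a tuple of functions on the ball. A rational combination of these functions is constant exactly when its real and imaginary parts are. So modulo constants they span a $\Q$-space of dimension $\dim\h$. By Theorem~\ref{T:Ax},
$$\td_\C\C(z,e^z)\ge\dim\h+b .$$
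The hypothesis gives $\td_\C\C(z)\le b+\dim(\h\cap L)$. Hence the Zariski closure of $\Exp(B)$ has dimension at least $\dim p(\h)$. This closure is irreducible, and it lies in $X\cap\Exp(w)H$ for each $w\in B$.
\end{proof}

Call a linear subspace $E\subset\g/L$ \emph{$w$-maximal} if it is maximal among the subspaces for which $Y_w$ contains the germ of $p(w)+E$. Let $\Sigma_E$ be the set of $w\in\Sigma$ for which $E$ is $w$-maximal, and let $\cE=\{E:\Sigma_E\ne\emptyset\}$. The sets $\Sigma_E$ cover $\Sigma$. Let $\h_E$ be the largest rational subspace of $p^{-1}(E)$, and let $H_E$ be the corresponding subtorus.

\begin{Lemma}\label{L:finite}
The set $\cE$ is finite. For $E\in\cE$ we have $p(\h_E)=E$, the set $\Sigma_E$ is elementary, and all its points are $\h_E$-stable.
\end{Lemma}

\begin{proof}
Let $w\in\Sigma_E$. Apply Lemma~\ref{L:Ax} to the lift of a small ball around $p(w)$ in $p(w)+E$. We find that $w$ is $\h$-stable for some $\h$ with $p(\h)\supset E$. By Lemma~\ref{L:local} and maximality, $p(\h)=E$. Hence $\h\subset\h_E$, $p(\h_E)=E$, and $w$ is $\h_E$-stable.

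In particular $\cE$ is countable. It is a definable subset of a finite union of Grassmannians, since by periodicity we may restrict $w$ to $F$. So it is finite.

Finally, $\Sigma_E$ consists of the $\h_E$-stable points that are not $\h_{E'}$-stable for any $E'\in\cE$ with $E'\supsetneq E$. This set is elementary.
\end{proof}

By Lemma~\ref{L:rec}, each point $(\Psi(x),\Phi(y))\in\Sigma_E\cap L$ determines an essential flat $y+D_{\h_E}$. Points that are congruent modulo $\h_E+(\{0\}\times\Z^N)$ determine the same flat. This congruence holds exactly when their images under $\Exp$ lie in one coset of $H_E$. To prove the two theorems, we count these classes for each of the finitely many pairs $(\Sigma,E)$.

\subsection{Proof of Theorem \ref{T:main}}
Consider the finite-dimensional $\Q$-spaces $U\subset\C$ that are spanned by real and purely imaginary numbers and for which $X$ is defined over $\Q(e^U)$. Such spaces exist: take the real and imaginary parts of logarithms of the nonzero coefficients of equations for $X$. By the Schanuel property we can choose one with minimal $\delta(U)$.

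\smallskip
{\it Step 1: reduction to a group of finite rank.}
Let $w=(s,\varphi)\in\Sigma\cap L$ and $z=(2\pi s,2\pi i\varphi)$. Put
$$J=\{j\in\Z^d:jz\in U\},\qquad \h=J^\perp,\qquad U'=U+\sum_i\Q z_i .$$
The space $U$ is invariant under conjugation, so $\h$ is rational. We have $\dim_\Q(U'/U)=\dim\h$. The $K$-linear surjection $K^d\to KU'/KU$, $j\mapsto jz$, vanishes on the annihilators of $\h$ and of $L$. Both subspaces are defined over $K$, so
$$\dim_K(KU'/KU)\le\dim(\h\cap L).$$
The inequality $\delta(U')\ge\delta(U)$ now shows that $\Exp w$ has transcendence degree at least $\dim p(\h)$ over $\Q(e^U)$.

Let $\chi_j$ be the character with exponent $j\in\Z^d$. The coset $\Exp(w)H$ is given by the equations $\chi_j=e^{jz}$ for $j\in J$, so it is defined over $\Q(e^U)$. Hence $X\cap\Exp(w)H$ contains the locus of $\Exp w$ over the algebraic closure of $\Q(e^U)$. It follows that $w$ is $\h$-stable.

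By Lemma~\ref{L:local}, $p(\h)$ lies in some $w$-maximal subspace $E$, and then $\h\subset\h_E$. Every character trivial on $H_E$ therefore maps $\Exp w$ into $e^U$, which is a group of finite rank. We have shown that $\Sigma\cap L$ is a union of sets $\Xi_E\subset\Sigma_E$, $E\in\cE$, such that the image of $\Exp(\Xi_E)$ under
$$\pi:(\C^\times)^d\to(\C^\times)^d/H_E$$
lies in a subgroup of finite rank.

\smallskip
{\it Step 2: this image is finite.}
Suppose that it is not. By Theorem~\ref{T:Laurent} there is a subset $\Xi\subset\Xi_E$ whose image is Zariski dense in a coset $C$ of a subtorus of dimension $c>0$. Then $\pi^{-1}(C)$ is a coset of a subtorus $H'\supset H_E$.

A character $\chi_{(j_1,j_2)}$ is trivial on $H'$ exactly when it is trivial on $H_E$ and constant on $\Exp(\Xi)$. In that case $\chi_{(j_1,0)}$ has the same two properties, because $\h_E$ is a product and $\chi_{(j_1,0)}=|\chi_{(j_1,j_2)}|$ on $G$. Thus $H'$ corresponds to a rational subspace $\h'\supset\h_E$ of dimension $\dim\h_E+c$.

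Put $e=\dim E$. Each $w\in\Xi$ is $\h_E$-stable. So $\Exp w$ lies on an irreducible component $X'$ of $X\cap\pi^{-1}(C)$ such that the fiber of $\pi|_{X'}$ through $\Exp w$ has dimension at least $e$. One component $X'$ serves for a set of points $w$ whose image is dense in $C$. The theorem on the dimension of fibers gives $\dim X'\ge e+c$. For such a point $w$, inequality \eqref{e:dim} yields
$$e+c\le\dim_{\Exp w}\bigl(X\cap\Exp(w)H'\bigr)\le\dim p(\h')\le e+c .$$
Hence $w$ is $\h'$-stable and $p(\h')\supsetneq E$. By Lemma~\ref{L:local}, this contradicts the $w$-maximality of $E$.

\smallskip
{\it Step 3: the formula.}
By Step 2, each $\Xi_E$ determines finitely many essential flats. So the projection of $Z$ has a finite cover by essential flats, all of dimension at most $k$.

Suppose that an essential $k$-dimensional flat does not belong to the cover. It meets each member of the cover in a smaller flat or not at all. It then carries $O(\lambda^{k-1})$ points over $\lambda\Omega$, contrary to Lemma~\ref{L:flat}. Thus all essential $k$-dimensional flats belong to the cover.

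The other members of the cover, and the pairwise intersections of the $A_i$, contribute $O(\lambda^{k-1})$ to $S_T(\lambda\Omega)$. Applying Lemma~\ref{L:flat} to each $A_i$ gives \eqref{e:main}. \qed

\subsection{Proof of Theorem \ref{T:log}}
Fix $E\in\cE$, and let $q:\g\to\g/(L+\h_E)$ be the projection.

We claim that $q(\Sigma_E\cap F)$ contains no nonconstant semialgebraic path. Otherwise, definable choice and analytic cell decomposition give an analytic arc $\gamma:(-1,1)\to\Sigma_E$ such that $q\circ\gamma$ is an immersion into an algebraic curve. Put $w=\gamma(0)$. The map $p$ sends a neighborhood of $w$ in $\Sigma$ isomorphically onto a closed analytic submanifold $Y$ of a ball around $p(w)$.

For small $t$, the manifold $Y$ contains the germ of $p(\gamma(t))+E$. By analytic continuation it contains the whole intersection of this affine space with the ball. So the immersion $(t,v)\mapsto p(\gamma(t))+v$ of a small ball in $\R\times E$ lifts to $\Sigma$. Its image in $\g/L$ lies in an algebraic set of dimension $\dim E+1$. By Lemma~\ref{L:Ax}, $w$ is $\h$-stable for some $\h$ with $p(\h)\supsetneq E$. This contradicts maximality and proves the claim.

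Now let $w=(\Psi(x),\Phi(y))\in\Sigma_E$ with $y\in\lambda\Omega$. Write $w=w'+(0,\nu)$ with $w'\in\Sigma_E\cap F$ and $\nu\in\Z^N$. Then $|\nu|=O(\lambda)$ and $q(w')=-q(0,\nu)$. So $\nu$ belongs to
$$P=\{v\in\R^N:-q(0,v)\in q(\Sigma_E\cap F)\}.$$
Since $\Sigma_E$ is elementary, Theorem~\ref{T:count}(b) applies to $P$. The vectors $\nu$ therefore lie in $O((\log\lambda)^\kappa)$ blocks contained in $P$. By the claim, $v\mapsto q(0,v)$ is constant on each block. Hence $q(w')$ takes $O((\log\lambda)^\kappa)$ values.

The fibers of $q$ on $\Sigma_E\cap F$ form a definable family, so they have a bounded number of connected components. By Lemma~\ref{L:local}, the class of a point modulo $\h_E$ is locally constant on each fiber. So the points $w'$ fall into $O((\log\lambda)^\kappa)$ classes modulo $\h_E$. This gives the required cover.

Each flat of the cover has dimension at most $k$. By the first part of Lemma~\ref{L:flat} it carries $O(\lambda^k)$ points over $\lambda\Omega$, uniformly in the flat. This proves the upper bound. The lower bound is Lemma~\ref{L:flat} for one essential flat of dimension $k$. \qed

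\section{Proof of Theorem \ref{T:sub}}

In this section $|\cdot|$ is the maximum norm and $r=N-n$. A linear change of $y$ does not affect the exponents in (a). We may therefore take $\Phi(y)=(y,\Theta y)$, where $\Theta$ is an $r\times n$ matrix. For $v=(v',v'')\in\R^n\times\R^r$ put $p(v)=v''-\Theta v'$. We use the elementary fact that a variety of dimension $j$ and bounded degree in $\C^N$ has $O(H^j)$ integer points of norm at most $H$, uniformly in the variety.

\subsection{Generic orbits}
Almost every $\Theta$ has the following properties.
\begin{enumerate}
\item[(i)] For every variety $X\subset\C^N$ defined over $\Q$, $\dim p(X)=\min\{\dim X,r\}$.
\item[(ii)] For every $\eps>0$ there is $c>0$ such that $|p(\nu)|\ge c|\nu|^{-n/r-\eps}$ for all nonzero $\nu\in\Z^N$.
\item[(iii)] For every $R$, each variety over $\Q$ of dimension less than $r$ has only finitely many integer points with $|p(\nu)|\le R$.
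\end{enumerate}
Property (i) holds when the entries of $\Theta$ are algebraically independent, since $p$ then has maximal rank on the tangent space at any smooth algebraic point. For the other two, restrict $\Theta$ to a bounded set. For large $|\nu|$ and bounded $t$, the condition $|p(\nu)|\le t$ holds on a set of measure $O(t^r|\nu|^{-r})$. The Borel--Cantelli lemma gives (ii). It also gives (iii), as there are countably many varieties over $\Q$.

The linear map
$$g_\lambda(v)=\bigl(\lambda^{-r/N}v',\ \lambda^{n/N}p(v)\bigr)$$
has determinant one. If $\nu\neq0$ and $|g_\lambda\nu|\le1$, then $|\nu|=O(\lambda^{r/N})$. So by (ii), the shortest nonzero vector of the lattice $g_\lambda\Z^N$ has norm at least $\lambda^{-o(1)}$. By Minkowski's second theorem, all successive minima of this lattice are $\lambda^{o(1)}$, and so is its covering radius.

\subsection{The upper bound}
Let $\w V$ be sparse, and regard $\w V_0$ as a subset of $[0,1)^N$. The bounded subanalytic set $Y=-p(\w V_0)$ has measure zero, so $\dim Y\le r-1$. If $y$ is counted by $\cN(\lambda)$, then the integer part $\nu$ of $\Phi(y)$ satisfies $|\nu|=O(\lambda)$ and $p(\nu)\in Y$. As in Lemma~\ref{L:flat}, each $\nu$ arises from boundedly many $y$.

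By Theorem~\ref{T:count}(a), these vectors $\nu$ lie in $O(\lambda^\eps)$ blocks contained in $p^{-1}(Y)$. The Zariski closure of a block has boundedly many irreducible components. Each has bounded degree and is the closure of an open semialgebraic piece $B$ of the block. Let $Y'\subset\C^r$ be the Zariski closure of $p(B)$. It is irreducible of bounded degree, and $\dim Y'=\dim p(B)\le r-1$.

Take equations of bounded degree for $p^{-1}(Y')$, and expand their coefficients in a basis of $\C$ over $\Q$. The resulting rational equations define a variety $X\subset p^{-1}(Y')$ of bounded degree with the same integer points. By (i), $\dim X\le\dim Y'$.

Suppose that $\dim Y'=r-1$. Fix a decomposition of $Y$ into finitely many connected analytic cells. Then $Y'$ contains an open part of a cell of dimension $r-1$, so it is the Zariski closure of that cell. Only finitely many such $Y'$ occur, independently of $\lambda$. By (iii) they account for finitely many $\nu$ in total.

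Otherwise $\dim X\le r-2$. The vectors $g_\lambda\nu$ have norm $O(\lambda^{n/N})$. Their coordinates in a reduced basis of $g_\lambda\Z^N$ are therefore $O(\lambda^{n/N+\eps})$. A linear change of coordinates preserves degree and dimension, so $X$ contains $O(\lambda^{(n/N+\eps)(r-2)})$ of the vectors $\nu$. We sum over the blocks. Since $\eps$ is arbitrary, the upper bound in (a) follows.

\subsection{Sharpness of the exponent}
If $r\le2$, take $\w V=\{0\}$. Assume that $j=r-2\ge1$.

Fix a real $2\times j$ matrix $M_0$ and $\eps>0$. For large $\lambda$, choose vectors $b_1,\dots,b_j\in g_\lambda\Z^N$ with
$$|b_i-\lambda^\eps(0,e_i,M_0e_i)|\le\lambda^{\eps/2},$$
where $e_1,\dots,e_j$ is the standard basis of $\R^j$. Their projections to $\R^r$ span the graph of a matrix $M=M_0+O(\lambda^{-\eps/2})$. Take their integer combinations with coefficients at most $c\lambda^{n/N-\eps}$ in absolute value, where $c$ is small. For large $\lambda$ this gives at least $\lambda^{\theta-r\eps}$ vectors $\nu\in\Z^N$ with
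\begin{equation}\label{e:many}
|\nu'|\le\lambda,\qquad |p(\nu)|\le\tfrac14,\qquad p(\nu)\in\operatorname{graph}M .
\end{equation}

We define matrix polynomials $P_i(t)$, starting from $P_0=0$. At step $i$, use this construction with $M_0=P_{i-1}(1/i)$, $\eps=1/i$ and $\lambda=\lambda_i$, and put
$$P_i(t)=P_{i-1}(t)+(M-M_0)\prod_{h=1}^{i-1}\frac{t-1/h}{1/i-1/h}.$$
Choose $\lambda_i\ge i$ so large that the last term has norm at most $2^{-i}$ on the complex disk $|t|\le2$. The limit $P$ is analytic for $|t|<2$, and $P(1/i)$ is the matrix $M$ of step $i$.

The set
$$Y=\{(u,P(t)u):u\in\R^j,\ 0\le t\le1\}\cap[-\tfrac14,\tfrac14]^r$$
is subanalytic, symmetric, and of dimension at most $r-1$. So the image $\w V$ of $\{0\}\times Y$ in $\T^N$ is sparse. The orbit meets it only at points $y\in\Z^n$, and all these intersections are isolated. A vector $\nu$ as in \eqref{e:many} gives the intersection $y=\nu'$, because $\Phi(\nu')\equiv(0,-p(\nu))$ modulo $\Z^N$. Distinct $\nu$ give distinct $\nu'$. Thus $\cN(\lambda_i)\ge\lambda_i^{\theta-r/i}$, which completes (a).

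\subsection{Arbitrary dense orbits}
Taking a product with the periodic set $\Z^{n-1}$ reduces (b) to $n=1$. By Baire's theorem there is a transcendental $\tau\in(0,1)$ for which infinitely many fractions $a/b\in(0,1)$ satisfy
$$|\tau-a/b|<1/b\quad\text{and}\quad\rho(\lambda)\le b^{-3},\qquad\text{where }\ \lambda=\frac1{12|\tau-a/b|}.$$
The orbit $\Phi(y)=(y,\tau y,\tau^2y,\tau^3y)$ is dense in $\T^4$. Put
$$X=\{(u^3,u^2v,uv^2,v^3):u,v\in\R\},\qquad Y=p(X)\cap[-\tfrac14,\tfrac14]^3 .$$
The set $Y$ is semialgebraic and symmetric, and $\dim Y\le2$. So the image $\w V$ of $\{0\}\times Y$ is sparse.

Let $h$ be an integer with $|h|b^3\le\lambda$. The vector $\nu=h(b^3,b^2a,ba^2,a^3)$ lies in $X$, and
$$|p(\nu)|\le3|h|b^3|\tau-a/b|\le\tfrac14 .$$
As above, $y=hb^3$ is an isolated intersection. Hence $\cN(\lambda)\ge\lambda/b^3\ge\rho(\lambda)\lambda$. \qed

\section{Appendix A: Transcendence and groups of finite rank}

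Schanuel's conjecture asserts that $\td_\Q\Q(U,e^U)\ge\dim_\Q U$ for every finite-dimensional $\Q$-subspace $U\subset\C$. The three theorems below do not depend on it.

\begin{Th}[Ax {\cite[Theorem 3]{Ax}}]\label{T:Ax}
Let $z=(z_1,\dots,z_d)$ be complex-valued analytic functions on a ball in $\R^b$. Suppose that modulo constants they span a $\Q$-space of dimension $h$. Then $\td_\C\C(z,e^z)$ is at least $h$ plus the generic rank of their Jacobian matrix.
\end{Th}

\begin{Th}[Kirby {\cite[Theorem 1.2]{Ki}}]\label{T:Kirby}
The exponentially algebraic numbers form a countable field $C_0\subset\C$, and
$$\td_{C_0}C_0(U,e^U)\ge\dim_\Q\bigl(U/(U\cap C_0)\bigr)$$
for every finite-dimensional $\Q$-subspace $U\subset\C$.
\end{Th}

\begin{Th}[Laurent \cite{La}]\label{T:Laurent}
The Zariski closure of any subset of a subgroup of finite rank in $(\C^\times)^d$ is a finite union of cosets of subtori.
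\end{Th}

\section{Appendix B: Definable sets and their integer points}

The structure $\R_{\rm an}$ consists of the globally subanalytic sets, and $\R_{\rm an,exp}$ is obtained by adjoining the real exponential function. Both are o-minimal and have analytic cell decomposition \cite{DM}. We use the following standard consequences \cite{vdD}. Countable definable sets are finite. The members of a definable family have a bounded number of connected components. Definable surjections have definable sections. A definable function is continuous outside a set of smaller dimension.

\begin{Th}[Miller \cite{Mi}]\label{T:Loj}
Let $h_t:(0,1)\to[0,\infty)$ be a family of functions definable in $\R_{\rm an}$. There is an integer $a$ such that, for each $t$, either $h_t(r)=0$ for all small $r$, or $h_t(r)\ge r^a$ for all small $r$.
\end{Th}

A \emph{block} is a connected definable open subset of a semialgebraic $C^1$-manifold, possibly a point. Any two points of a block are joined inside it by a semialgebraic path.

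\begin{Th}\label{T:count}
Let $P\subset\R^N$, and let $P(H)$ be its set of integer points of norm at most $H$, where $H\ge2$.

{\rm(a)} If $P$ is globally subanalytic and $\eps>0$, then $P(H)$ is covered by $O(H^\eps)$ blocks contained in $P$. Each lies in an algebraic set of the same dimension, whose degree is bounded in terms of $P$ and $\eps$.

{\rm(b)} Let $P$ be a projection of a set described by polynomial equations and inequalities in the coordinates, in functions $e^{2\pi s_j}$, and in functions $\cos2\pi\varphi_j$, $\sin2\pi\varphi_j$ with $\varphi_j\in[0,1]$. Then, for some $\kappa$, the set $P(H)$ is covered by $O((\log H)^\kappa)$ blocks contained in $P$.
\end{Th}

Part (a) is the block form of the Pila--Wilkie theorem \cite{P2}; see also \cite{BN}. Part (b) follows from Theorem~2 of Binyamini, Novikov and Zak \cite{BNZ}, by the argument of their Corollary~1. Namely, intersect the set being projected with a cube that contains a preimage of every point of $P(H)$. The projection of this intersection is a restricted sub-Pfaffian subset of $P$, and its format and degree do not depend on the cube.

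\end{document}
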